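\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

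\title[Unstable tori for coupled NLS systems]{Unstable invariant tori of finite and infinite dimension for a system of coupled NLS equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gr\'ebert and Vila\c ca da Rocha found linearly unstable two dimensional tori for two coupled Schr\"odinger equations on the circle. We show that this system, which has no external parameter, has small unstable tori built on any two sets of Fourier modes, finite or infinite, provided that the sets meet and that neither contains the other. In particular one can excite all the modes except two hyperbolic ones. The frequencies are rationally independent, and the tori are also unstable for the nonlinear flow.
\end{abstract}

\keywords{KAM theory, almost periodic solutions, partially hyperbolic tori, coupled Schr\"odinger equations.}
\maketitle
\tableofcontents

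\section{Introduction}

This paper is about small solutions of
\begin{equation}\label{sys}
\begin{dcases}
i\partial_tu+\partial_{xx}u=|v|^2u+\partial_{\bar u}g,&\quad (t,x)\in\R\times\T,\\
i\partial_tv+\partial_{xx}v=|u|^2v+\partial_{\bar v}g.
\end{dcases}
\end{equation}
The function $g(u,\bar u,v,\bar v)$ is real valued, analytic near the origin, and vanishes there to order at least six. The case $g=0$ is allowed. With $u=\sum a_je^{ijx}$ and $v=\sum b_je^{ijx}$, the system becomes $i\dot a_j=\partial_{\bar a_j}H$, $i\dot b_j=\partial_{\bar b_j}H$, where
\[
H=\sum_jj^2(|a_j|^2+|b_j|^2)+\sum_{i+k=j+l}a_ib_k\bar a_j\bar b_l+\int_\T g\,\frac{dx}{2\pi}=P_2+P_4+R .
\]
Let $\|\cdot\|_s$ be the norm of $H^s\times H^s$, and let $\be_{j,+}=(e^{ijx},0)$ and $\be_{j,-}=(0,e^{ijx})$. Two sets $A,B\subset\Z$ define a set of modes $\cA=(A\times\{+\})\cup(B\times\{-\})$ and invariant tori of the linear system,
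\begin{equation}\label{lin}
U^{\rm lin}(\varphi)=\sum_{\alpha\in\cA}\sqrt{\nu\xi_\alpha}\,e^{-i\varphi_\alpha}\be_\alpha,\qquad\varphi\in\T^\cA .
\end{equation}
We give $\T^\cA$ the product topology.

Gr\'ebert and Vila\c ca da Rocha \cite[Theorem 1.1]{GV} treat $A=\{p\}$, $B=\{q\}$ with $p\ne q$, for a gauge invariant $g$. They prove that this two dimensional torus persists and is linearly unstable, for $\nu$ small and most $\rho=(\xi_{p,+},\xi_{q,-})\in[1,2]^2$. They also suggest an extension to any finite number of modes. The following theorem gives unstable tori of every finite dimension $n\ge4$ and of infinite dimension.

\begin{theorem}\label{main}
Let $A,B\subset\Z$ be finite or infinite sets with $A\cap B\neq\emptyset$, and let $p\in A\setminus B$, $q\in B\setminus A$. Fix $s>1/2$ and $\eta>0$. For every small enough $\nu>0$ there is a compact set $\mathcal C_\nu\subset[1,2]^2$, of measure at least $1-\eta$, with the following property.

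For each $\rho\in\mathcal C_\nu$ there are a continuous injection $U:\T^\cA\to H^s\times H^s$, frequencies $\om^\infty\in\R^\cA$ and numbers $\xi_\alpha>0$, $\alpha\in\cA$, such that:
\begin{enumerate}[(i)]
\item For every $\varphi$, the curve $t\mapsto U(\varphi+t\om^\infty)$ solves \eqref{sys}. The frequencies are rationally independent, and
\[
|\om^\infty_{j,+}-j^2-\nu\rho_2|\le\eta\nu\quad(j\in A),\qquad|\om^\infty_{j,-}-j^2-\nu\rho_1|\le\eta\nu\quad(j\in B).
\]
\item We have $(\xi_{p,+},\xi_{q,-})=\rho$, and the sum of $\sqrt{\xi_\alpha}\|\be_\alpha\|_s$ over the other modes is at most $\eta$. For all $\varphi$ and all $\alpha\in\cA$,
\[
\|U-U^{\rm lin}\|_s\le\eta\sqrt\nu,\qquad\|\partial_{\varphi_\alpha}(U-U^{\rm lin})\|_s\le\eta\,\|\partial_{\varphi_\alpha}U^{\rm lin}\|_s .
\]
\item Let $w$ be a solution on the torus $U(\T^\cA)$. The system linearized along $w$ has a two dimensional space of solutions that grow at least like $e^{\nu t/2}$. Moreover \eqref{sys} has a solution $\tilde w$ on $(-\infty,0]$ with $\|\tilde w(t)-w(t)\|_s=O(e^{\nu t/2})$ and $\tilde w(0)\notin U(\T^\cA)$. The torus is therefore unstable both linearly and in the sense of Lyapunov.
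\end{enumerate}
\end{theorem}

Letting $\eta$ tend to zero slowly with $\nu$ gives sets $\mathcal C_\nu$ of asymptotically full measure. For $A=\Z\setminus\{q\}$ and $B=\Z\setminus\{p\}$, every Fourier mode carries its own angle, except the two modes $a_q,b_p$ that produce the instability. No gauge invariance is required of $g$. The functions $g$ of \cite{GV} are even and of order at least five, so they are all covered.

Unstable tori of finite dimension are also known for the beam equation in higher dimension \cite{EGK}, and Nguyen \cite{Ng} found three dimensional ones for the quintic NLS on the circle. Hyperbolic tori with infinitely many frequencies were constructed for lattices in \cite{FLS}. For non integrable PDEs, infinite dimensional tori were first obtained with external parameters, see for instance \cite{Po,Bo,BMP}. Bernier, Gr\'ebert and Robert \cite{BGR} removed these parameters for the scalar NLS and sparse sets of modes, and Bernier and Procesi \cite{BP} then allowed any set of modes. See \cite{WY,Hu} for other scalar equations. The tori of \cite{BGR,BP} are limits of elliptic tori. To our knowledge, Theorem \ref{main} gives the first small infinite dimensional tori with hyperbolic directions for a PDE without external parameters.

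The proof adds one mode at a time, following P\"oschel \cite{Po} and Berti--Biasco \cite{BB}. From \cite{BGR} we take the idea of removing the cubic terms inside the KAM theorem, with a Birkhoff normal form of high order between two applications. The control of the amplitude-frequency map up to mass terms, in which a discrete Hilbert transform appears, is the central point of \cite{BP}. We obtain such a control from a class of Hamiltonians that is related to the T\"oplitz--Lipschitz class of \cite{EK}.

In the scalar case, the quartic normal form is integrable and provides the twist \cite{KP}. For \eqref{sys} both facts fail. The quartic normal form is a system of interacting spins, and its integrable part depends only on the two masses. We therefore start, in the spirit of \cite{HP}, from a nonlinear solution of the normal form. It is a relative equilibrium on the sites $p$, $q$ and a third site $m\in A\cap B$. The response of these three spins gives a twist to all the other modes. One infinite family of quartic resonances remains, and we break it with the sextic terms; see \cite{BFG} for a related use of these terms.

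Two limitations should be stated. As in \cite{BGR,BP}, the amplitudes $\xi_\alpha$ decrease very fast. Also, we do not treat disjoint sets $A,B$, so the two mode torus of \cite{GV} is not itself a case of Theorem \ref{main}. On a linear torus with $A\cap B=\emptyset$ the quartic normal form reduces to the product of the masses, and we leave that case open.

\section{An abstract KAM theorem}

\subsection{Setting}\label{setting}
Fix an integer $\ell\ge2$. The letter $c$ denotes exponents that depend only on $\ell$. The letter $C$ denotes constants that may also depend on $s$, on the sets $\cJ,\cO$, the integers $\pi,\lambda$ and the width $\sigma$ introduced below, and on the bounds assumed on the frequencies. No constant of Sections \ref{setting}--\ref{seckam} depends on $\nu\in(0,1]$.

\smallskip\noindent{\bf Variables.}
Let $\cJ\subset\Z$ be cofinite, $\cL=\cJ\times\{\pm\}$ and $\cI=\{1,\dots,6\}\sqcup\cL$. We call $j$ the \emph{site} of the modes $(j,\pm)$. Let $\cO\subset\cL$ be a finite set of \emph{open} modes. Each $\alpha\in\cI$ labels one degree of freedom, with an action $I_\alpha$:
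\begin{itemize}
\item $(\theta_\alpha,r_\alpha)\in\T\times\R$ and $I_\alpha=r_\alpha$, for $\alpha\in\{1,\dots,4\}\cup\cO$;
\item $(h_\alpha,h_\alpha^*)$ and $I_\alpha=h_\alpha h_\alpha^*$, for $\alpha=5,6$, with $h_6^*=\bar h_5$ and $h_5^*=\bar h_6$ at real points;
\item $(z_\alpha,\bar z_\alpha)$ and $I_\alpha=|z_\alpha|^2$, for $\alpha\in\cL\setminus\cO$.
\end{itemize}
The Poisson bracket is given by $\{\theta_\alpha,r_\alpha\}=1$ and $\{h_\alpha,h^*_\alpha\}=\{z_\alpha,\bar z_\alpha\}=-i$.

In the \emph{degree} of a monomial, $r$ counts twice, $h,h^*,z,\bar z$ count once and $e^{\pm i\theta}$ does not count. A Hamiltonian has \emph{order} $d$ if all its monomials have degree at least $d$. The \emph{charge} $k\in\Z^\cI$ of a monomial is defined as follows: $k_\alpha$ is the exponent of $e^{-i\theta_\alpha}$, or the exponent of $h_\alpha$ (resp.\ $z_\alpha$) minus that of $h^*_\alpha$ (resp.\ $\bar z_\alpha$).

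We are given $m\in\Z$ and $\pi,\lambda\in\Z^\cI$, which vanish for $\alpha=5,6$ and satisfy
\[
\pi_{j,\pm}=j,\qquad\lambda_{j,\pm}=j^2+2mj .
\]
The \emph{momentum} of a monomial is $\pi\cdot k$. For a finitely supported $k\in\R^\cI$ we put
\[
\kappa(k)=\Big(k_1,\dots,k_6,\sum_jk_{j,+},\sum_jk_{j,-}\Big)\in\R^8,\qquad|k|_*=|\kappa(k)|+\|k_\cL\|_{\ell^2}.
\]

\smallskip\noindent{\bf Symbols.}
The parameters $\xi$ belong to a compact subset $\Pi$ of a fixed ball of $\R^{4+|\cO|}$. Give $\R^K$ the sup norm, $K$ being arbitrary. For a function $f(\xi,t)$ on $\R^{4+|\cO|}\times\R^K$, of class $C^\ell$ in $\xi$, put
\[
|f|=\sum_{|\ba|\le\ell}\frac1{\ba!}\sup_\xi\Big(\sup_t|\partial_\xi^\ba f|+\sup_t\|D_t\partial_\xi^\ba f\|+\tfrac12\operatorname{Lip}_tD_t\partial^\ba_\xi f\Big).
\]
This norm is submultiplicative. For a smooth function $\psi$ on $\C$ we have $|\psi\circ f|\le C\|\psi\|_{C^{\ell+2}}(1+|f|)^{\ell+2}$.

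We shall often use the following elementary fact. As functions of $x\in\Z$,
\begin{equation}\label{elem}
\mathbf 1_{x=x_0},\qquad\mathbf 1_{|x|\ge R},\qquad\mathbf 1_{|x|\ge R}/x,\qquad1/(x+\tau)\quad(\tau\in\tfrac12+\Z)
\end{equation}
are $C^{1,1}$ functions of $1/(x+\frac12)$, and also of $1/(x-\frac12)$, with norms polynomial in $|x_0|,R,|\tau|$. We write $t(j)=1/(j+\frac12)$.

\smallskip\noindent{\bf A class of Hamiltonians.}
Write $z^{+1}=z$ and $z^{-1}=\bar z$. An \emph{atom} with $n\ge0$ \emph{legs} is a Hamiltonian
\begin{equation}\label{atom}
\fm\sum_{\pi_0+e_1j_1+\dots+e_nj_n=0}f(\xi,t)\,z^{e_1}_{j_1,\iota_1}\cdots z^{e_n}_{j_n,\iota_n},\qquad t_b=\Big(\tau_b+\sum_{i\in S_b}e_ij_i\Big)^{-1}.
\end{equation}
Its \emph{head} $\fm$ is a monomial in $e^{\pm i\theta},r,h,h^*$, of momentum $\pi_0$. The signs $e_i,\iota_i$ are fixed and the modes $(j_i,\iota_i)$ range over $\cL\setminus\cO$. For $1\le b\le K$ we have $S_b\subset\{1,\dots,n\}$ and $\tau_b\in\frac12+\Z$. The coefficient $f(\xi,t)$, seen as a function of $(\xi,j)$, is called a \emph{symbol}.

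Each atom comes with a \emph{length} $L\geq1$. This is an integer that bounds $n$, the sum of the moduli of the exponents of $\fm$, and all the numbers $|\pi_0|$, $|\tau_b|$, $|\tau_b-\pi_0|$. We define
\[
\|F\|_{\sigma,\mu}=\inf\sum_{\rm atoms}|f|\,e^{\sigma L}\mu^{\rm degree},\qquad0<\sigma\le1,\quad\mu>0,
\]
the infimum being over all representations of $F$ as a series of atoms. We identify two Hamiltonians when their $\xi$-derivatives of order $\le\ell$ agree on $\Pi$. This gives a Banach space, on which the projections according to degree, head or signs have norm at most one. Additive functions of $\xi$ alone are dropped.

We may also place finitely many variables $z_\alpha,\bar z_\alpha$ in the heads, and exclude these modes from the legs. Doing so for one mode of site $j$ splits \eqref{atom} into at most $2^n$ atoms of length $L+n|j|$. The new norm at radius $\mu/C$ is thus bounded by the old norm at radius $\mu$. The lemmas below hold in this variant too, with the same proofs.

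Let $\cV(\sigma,\mu)$ be the complex domain $|\Im\theta|<\sigma/2$, $|r|<(\mu/C_s)^2$, $|h|+\|z\|_s<\mu/C_s$, where $C_s$ is a large constant.

\begin{lemma}\label{alg}
We have $\|FG\|_{\sigma,\mu}\le C\|F\|_{\sigma,\mu}\|G\|_{\sigma,\mu}$. With $\ad_\chi F=\{F,\chi\}$,
\begin{equation}\label{lie}
\tfrac1{l!}\|\ad_\chi^lF\|_{\sigma-\delta,\mu}\le\big(C\mu^{-2}\delta^{-2}\|\chi\|_{\sigma,\mu}\big)^l\|F\|_{\sigma,\mu}.
\end{equation}
The vector field of $F$ is analytic on $\cV(\sigma,\mu)$ and bounded by $C(1+\mu^{-2})\|F\|_{\sigma,\mu}$.
\end{lemma}

\begin{proof}
Take two atoms of lengths $L,L'$. Their product has two momentum constraints. We keep their sum, and put the indicator function of the first one into the symbol. By \eqref{elem} this indicator is a function of bounded norm of $(\pi_0+\frac12+\sum e_ij_i)^{-1}$. We obtain an atom of length $L+L'$. The same applies to the terms of the bracket in which the heads are differentiated.

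The other terms contract one leg of each atom. By the constraint, replacing $(S_b,\tau_b)$ by $(S_b^c,\pi_0-\tau_b)$ only changes the sign of $t_b$, and it respects the length. So we may assume that no $t_b$ involves a contracted leg. The contracted index is determined by the others. It has to lie in a fixed cofinite set, which costs one more factor of bounded norm.

The bracket is therefore a sum of atoms of length $L+L'$, whose symbols have total norm at most $CLL'|f||f'|$. The degree drops by two. Hence
\[
\|\{F,G\}\|_{\sigma,\mu}\le C\mu^{-2}(\delta_1\delta_2)^{-1}\|F\|_{\sigma+\delta_1,\mu}\|G\|_{\sigma+\delta_2,\mu}.
\]
Iterating with $\delta_1=\delta/2l$ and $\delta_2=\delta/2$ gives \eqref{lie}. The last assertion holds because symbols are bounded and $\ell^2_s$ is a convolution algebra. The shift by $\pi_0$ and the differentiation cost powers of $L$, which $e^{\sigma L/2}$ absorbs.
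\end{proof}

For small $\chi$, composition with the time one flow $\Phi_\chi$ is thus given by the Lie series. All maps are considered simultaneously for the exponents $s$, $s+1$ and $s+3$. Our Hamiltonians, including their quadratic parts, are analytic for the exponent $s+1$, and solutions in $\ell^2_{s+3}$ are $C^1$ curves in $\ell^2_{s+1}$. So our symplectic maps send such solutions to solutions.

\smallskip\noindent{\bf Normal forms and twist.}
A \emph{frequency vector} is a family $\om=(\om_\alpha(\xi))_{\alpha\in\cI}$, real except that $\om_6=\bar\om_5$, such that $\om_{j,\pm}=f_\pm(\xi,t(j))$ on $\cL\setminus\cO$. Its norm $|\om|$ is the infimum, over all representations, of $|f_+|+|f_-|$ plus the norms of the finitely many other entries. We put
\[
N_\om=\sum_{\alpha\in\cI}(\nu^{-1}\lambda_\alpha+\om_\alpha)I_\alpha,\qquad\Delta_k=\nu^{-1}\lambda\cdot k+\om\cdot k .
\]
The operator $\{N_\om,\cdot\}$ multiplies a monomial of charge $k$ by $i\Delta_k$.

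Write the terms of charge zero and degrees two and four of a real Hamiltonian $F$ as
\[
\sum_\alpha\hat\om_\alpha I_\alpha+\frac12\sum_{\alpha,\beta}T_{\alpha\beta}I_\alpha I_\beta .
\]
This defines $\hat\om=\hat\om(F)$ and a symmetric bilinear form $T$, the \emph{twist} of $F$.

\begin{lemma}\label{twist}
For $|\ba|\le\ell$ we have $|\partial^\ba_\xi\om\cdot k|\le C|\om||k|_*$. Moreover
\[
|\hat\om(F)|\le C\mu^{-2}\|F\|_{\sigma,\mu},\qquad|T(y,k)|\le C\mu^{-4}\|F\|_{\sigma,\mu}|y|_*|k|_* .
\]
\end{lemma}

\begin{proof}
A constant plus an $\ell^2$ sequence, indexed by the non open modes of one sign, is a bounded linear form for $|\cdot|_*$. This proves the first bound. For the other two it suffices to bound the contribution of one atom by $CL^c|f|$. For $\hat\om$ this follows from \eqref{elem}. For $T$ only atoms with four legs need a further argument.

The entries with equal sites form a bounded block diagonal matrix. For sites $i\ne j$, the entry is a sum over the pairings of the legs of values $f(t^1,t^2,t^3,t^4)$. Here the constant $t_b$ are frozen, and the four groups collect the $t_b$ that depend on $i$, $j$, $i-j$ and $i+j$ respectively. A group that depends on $n$ is $O(L/\langle n\rangle)$. It equals $t(n)$ times a fixed vector of signs, up to $O(L^2/\langle n\rangle^2)$. By Taylor's formula,
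\begin{multline*}
f(t^1,t^2,t^3,t^4)=f(t^1,0,0,0)+f(0,t^2,0,0)-f(0)+Df(0)(0,0,t^3,t^4)\\
+|f|\,O\Big(|t^3|^2+|t^4|^2+\sum_{a<b}|t^a||t^b|\Big).
\end{multline*}
The first three terms give products of two linear forms of the kind just described. The kernels $t(i\pm j)$ are bounded on $\ell^2$ by Hilbert's inequality, and the kernels $\langle i\pm j\rangle^{-2}$ by Young's inequality. Each product $|t^a||t^b|$ with $a<b$ is square summable over $(i,j)$.
\end{proof}

\subsection{Small divisors}
In an atom with at most three legs, either all the monomials have charge zero or none has. Indeed, charge zero requires a head of charge zero, and either no leg or two legs with $e_1=-e_2$ and $\iota_1=\iota_2$. The constraint then forces $j_1=j_2$.

For the monomials of \eqref{atom}, $\lambda\cdot k$ is $\sum e_ij_i^2$ plus a constant $O(L)$. For the signs $e=(+,-)$ and $e=(+,+,-)$ this sum equals, respectively,
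\begin{equation}\label{fact}
-\pi_0(2j_1+\pi_0)\qquad\text{and}\qquad\pi_0^2-2(j_1+\pi_0)(j_2+\pi_0).
\end{equation}

\begin{lemma}\label{div}
Consider an atom of length $L$ with at most three legs. The function $E=(\nu^{-1}\lambda\cdot k+\frac12)^{-1}$ of its indices is a symbol of norm at most $CL^c$. If $|\Delta_k|\ge\beta$ on $\Pi$ for all its monomials, with $\beta\le1$, then $1/\Delta_k$ is a symbol of norm at most $C(L/\beta)^c$. Multiplying by these symbols does not change the length.
\end{lemma}

\begin{proof}
We only use the variables $(e_ij_i\pm\frac12)^{-1}$, where $\pm$ is the sign of $\pi_0$. This settles the last point. Since $\lambda\cdot k$ is an integer, $|E|\le2$.

With three legs, let $x,y$ be the indices of two legs with the same $e_i$. Then $\lambda\cdot k$ is a polynomial in $(x,y)$ with integer coefficients $O(L^2)$. Its quadratic part is $\pm2xy$ or $\pm2(x^2+xy+y^2)$. In the region $|x|,|y|\ge CL^2$, put $x'=1/x$ and $y'=1/y$. In the first case,
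\[
E=\nu x'y'/(\pm2+\cdots),
\]
and in the second,
\[
E=\nu x'^2y'^2\big/\big(\pm2(x'^2+x'y'+y'^2)+\cdots\big).
\]
The dots are polynomials of higher order with coefficients $O(L^2)$. The first expression is smooth. In the second, the derivatives of order $l\le2$ are $O((|x'|+|y'|)^{2-l})$, so it is $C^{1,1}$.

The rest of $\Z^2$ is covered by $O(L^2)$ horizontal and vertical lines. On each of them $\lambda\cdot k$ is a polynomial in one index $x$, of degree at most two, with integer coefficients $O(L^4)$. So $E$ is constant there, or a smooth function of $1/x$ for $|x|\ge CL^4$. Only $O(L^c)$ points remain, and we glue the pieces with \eqref{elem}. This also covers atoms with fewer legs.

Next, $\om\cdot k$ is a symbol of norm at most $CL$, so $\Delta_kE=1+(\om\cdot k-\frac12)E$ is a symbol. The identity $(\Delta_kE)^{-1}=1-(\om\cdot k-\frac12)/\Delta_k$ gives $|\Delta_kE|\ge\beta/CL$ on $\Pi$. Thus $1/\Delta_k=E\,\psi(\Delta_kE)$, where $\psi$ is a smooth truncation of the inverse at the scale $\beta/2CL$.
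\end{proof}

We say that a charge $k\ne0$ is \emph{$\gamma$-transversal} if
\[
\max_{1\le|\ba|<\ell}|\partial_\xi^\ba\om\cdot k|\ge\gamma|k|_*\quad\text{on }\Pi .
\]

\begin{lemma}\label{measure}
Let $\Gamma\ge2$. There is a compact set $\Pi'\subset\Pi$ with
\begin{equation}\label{meas}
\meas(\Pi\setminus\Pi')\le C\Gamma^{-1/2\ell^2}
\end{equation}
on which $|\Delta_k|\ge\Gamma^{-1}(2L)^{-C}$ for every atom of length $L$, with at most three legs, whose charges are all $\gamma$-transversal. Here $C$ depends on $\gamma$.
\end{lemma}

\begin{proof}
Recall the classical sublevel estimate (see \cite{Ru}). If a real function satisfies $|\phi^{(l)}|\ge\gamma$ on an interval, then $\meas\{|\phi|\le\beta\}\le C_l(\beta/\gamma)^{1/l}$.

Let $k$ be $\gamma$-transversal. The derivatives of $\Delta_k$ of orders $1,\dots,\ell$ are $O(|k|_*)$, and $|k|_*\ge1$. So $\Pi$ is covered by $C$ balls, on each of which a directional derivative of order $1\le l<\ell$ of $\Re\Delta_k$ or $\Im\Delta_k$ has modulus at least $1/C$. Therefore
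\begin{equation}\label{sub}
\meas\{\xi\in\Pi:|\Delta_k|\le\beta\}\le C\beta^{1/\ell}.
\end{equation}

Fix the signs and the charge $k^0$ of the head. Put $K=1+\|k^0\|_{\ell^1}$ and $\beta=\Gamma^{-1}K^{-C_1}$. If $|\Delta_k|<1$, then $|\lambda\cdot k|\le CK$. By \eqref{fact}, either all the indices are $O(K^2)$, or two opposite legs have a common site $j$ and the third index, if any, is fixed. In the second family, $\Delta_k$ differs by $O(1/J)$ from its value at $j=J$ when $|j|\ge J$.

So the set where one of these divisors is smaller than $\beta$ has measure at most $C(K^6+J)\beta^{1/\ell}+CJ^{-1/\ell}$. With $J$ of the order of $\beta^{-1/2\ell}$ this is at most $CK^6\beta^{1/2\ell^2}$. We sum over $k^0$, taking $C_1$ large.
\end{proof}

\subsection{The KAM theorem}\label{seckam}

\begin{theorem}\label{KAM}
There is $c_*=c_*(\ell)$ such that the following holds. Let $H=N_\om+Q+P$ be real, with $Q$ of order four. Assume that every charge $k\neq0$ with $\pi\cdot k=0$ and $\|k_{\cL\setminus\cO}\|_{\ell^1}\le3$ is $\gamma$-transversal. Let $\mu\le1$ and $\Gamma\ge\max(2,\mu^{-1},\|Q\|_{\sigma,\mu})$, and assume that
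\[
\Theta:=\Gamma^{c_*}\|P\|_{\sigma,\mu}\le1/C .
\]
Then there are a compact set $\Pi'\subset\Pi$ satisfying \eqref{meas} and real analytic symplectic embeddings $\Phi:\cV(\sigma/4,\mu/2)\to\cV(\sigma,\mu)$, continuous in $\xi\in\Pi'$, such that $H\circ\Phi=N_{\om'}+Q'$. Here $Q'$ has order four and
\[
|\om'-\om|+\|Q'-Q\|_{\sigma/2,\mu}+\sup|\Phi-\mathrm{id}|\le C\Theta .
\]
If $Q$ does not depend on $\theta$, then $|\om'-\om-\hat\om(P)|\le C\Theta^2$.
\end{theorem}

\begin{proof}
Restrict the parameters as in Lemma \ref{measure}. On Hamiltonians of degree at most three, let $\mathcal G$ delete the monomials of charge zero and multiply the others by $i/\Delta_k$. By Lemma \ref{div},
\[
\|\mathcal GF\|_{\sigma-\delta,\mu}\le C\Gamma^c\delta^{-C}\|F\|_{\sigma,\mu}.
\]
With subscripts denoting degrees, put
\[
\chi'=\mathcal GP_{\le1},\qquad F=(P+\{Q,\chi'\})_{2,3},\qquad\chi=\chi'+\mathcal GF .
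\]
The bracket with $Q$ raises the degree by at least two. Hence, up to a constant,
\[
\{N_\om,\chi\}+\{Q,\chi\}_{\le3}+P_{\le3}=\hat\om(F)\cdot I .
\]
In particular $\{N_\om,\chi\}$ belongs to our class, with a bound independent of $\nu$. We obtain $H\circ\Phi_\chi=N_{\om_+}+Q_++P_+$, where
\begin{gather*}
\om_+=\om+\hat\om(F),\qquad Q_+=Q+(P+\{Q,\chi\})_{\ge4},\\
P_+=\sum_{l\ge1}\ad_\chi^l\Big(\frac{P}{l!}+\frac{\{N_\om+Q,\chi\}}{(l+1)!}\Big).
\end{gather*}
At the width $\sigma-4\delta$, Lemmas \ref{alg} and \ref{twist} bound $\chi$, $\om_+-\om$ and $Q_+-Q$ by $C\Gamma^c\delta^{-C}\|P\|$. They bound $P_+$ by $C\Gamma^c\delta^{-C}\|P\|^2$.

We repeat this step for $i=0,1,\dots$, with $\delta=2^{-i-4}\sigma$ and with $2^{i+1}\Gamma$ in place of $\Gamma$. Then $\|P_{i+1}\|\le C^{i+1}\Gamma^c\|P_i\|^2$, and so
\[
\|P_i\|\le C^{-i-2}\Gamma^{-c}(C^2\Gamma^c\|P\|)^{2^i}.
\]
If $c_*$ is large, all the corrections sum to $O(\Theta)$, and those with $i\ge1$ sum to $O(\Theta^2)$. By Lemma \ref{twist} the charges remain $\gamma/2$-transversal. The excluded measures sum to \eqref{meas}. The vector fields of the $\chi_i$ are much smaller than $2^{-i}\sigma\mu^2$, so by Cauchy's estimates the composed flows converge to an embedding of $\cV(\sigma/4,\mu/2)$.

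Finally, $\{Q,\chi'\}_2=-\partial_rQ_4\cdot\partial_\theta\chi'_0$. This has zero mean in $\theta$ if $Q$ does not depend on $\theta$. In that case $\hat\om(F)=\hat\om(P)$ at the first step.
\end{proof}

\subsection{Hypotheses}\label{sechyp}
Fix an integer $M\ge6\ell^2c_*+2\ell+9$. Let $\alpha_1,\alpha_2,\dots$ be a finite or infinite list of distinct elements of $\cL$, and put $\cO_n=\{\alpha_1,\dots,\alpha_n\}$.

For $\zeta$ in a compact set $\cD_0\subset\R^4$, we are given a smooth vector $W(\zeta)\in\C^8$, a bilinear form $T^0(\zeta)$ and a real symmetric $2\times2$ matrix $D(\zeta)$. The matrix acts on each pair $(k_{j,+},k_{j,-})$. From now on $y$ denotes a real vector with finite support in $\cL$. We assume the following on $\cD_0$, for some $\gamma_0\in(0,1)$.

\smallskip\noindent{\bf Hypothesis A0} (form of the twist).
$|T^0(y,k)-\langle y,Dk\rangle|\le\gamma_0^{-1}|y|_*|\kappa(k)|$.

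\smallskip\noindent{\bf Hypothesis A1} (R\"ussmann's condition, see \cite{Ru,BBM}). For all $\kappa\in\R^8$,
\[
\max_{1\le|\ba|<\ell}|\partial^\ba_\zeta W\cdot\kappa|\ge\gamma_0|\kappa| .
\]

\smallskip\noindent{\bf Hypothesis A2} (uniform twist). Let $n\ge1$, and let $k$ be a charge with
\[
k_{\cO_n}\ne0,\qquad\|k_{\cL\setminus\cO_n}\|_{\ell^1}\le M+3,\qquad|\kappa(k)|\le\|k_\cL\|_{\ell^2}.
\]
Then there is $y$ supported in $\cO_n$ with $|y|_*=1$ and $\langle y,Dk\rangle\ge\gamma_0|k|_*$.

\smallskip
Consider a real Hamiltonian $H_n=N_\om+Q$ with open set $\cO_n$ and parameters $\xi=(\zeta,(\xi_\beta)_{\beta\in\cO_n})$ in a compact set $\Pi_n\subset\cD_0\times(0,1)^n$. Assume that $Q$ has order four and finite norm for some $\sigma,\mu$, and let $T$ be its twist. Put
\[
\widetilde T(y,k)=\sum_{\beta\in\cO_n}y_\beta\,\partial_{\xi_\beta}\om\cdot k+T(y_{\cL\setminus\cO_n},k),\qquad\varpi_j=\om_{j,+}-\om_{j,-}.
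\]
We call $H_n$ \emph{$\delta$-admissible} if, on $\Pi_n$,
\begin{gather}
|\partial_\zeta^\ba(\om\cdot k-W\cdot\kappa(k))|\le\delta|k|_*\quad(|\ba|<\ell),\qquad|(\widetilde T-T^0)(y,k)|\le\delta|y|_*|k|_*,\label{adm1}\\
|\varpi_i-\varpi_j|\ge\gamma'|t(i)-t(j)|.\label{adm2}
\end{gather}
Condition \eqref{adm2} is required for some $\gamma'>0$ and all sites $i,j$ with no open mode.

\begin{lemma}\label{nonres}
There is $\delta_0>0$, depending only on $\gamma_0$ and $M$, such that \eqref{adm1} with $\delta\le\delta_0$ implies the following.
\begin{enumerate}[(a)]
\item Every charge with $\|k_{\cL\setminus\cO_n}\|_{\ell^1}\le M+3$ and $(\kappa(k),k_{\cO_n})\ne0$ is $\gamma$-transversal, where $\gamma=\gamma(\gamma_0,M,n)>0$. This includes all the charges required in Theorem \ref{KAM}.
\item If \eqref{adm2} holds too, then $|\Delta_k|$ has a positive lower bound on $\Pi_n$, uniform over the charges $k\ne0$ with $(\kappa(k),k_{\cO_n})=0$, $\pi\cdot k=0$ and $\|k_{\cL\setminus\cO_{n+1}}\|_{\ell^1}\le3$.
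\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\delta_1=\gamma_0^2/(M+4)$ and $\delta_0=\gamma_0\delta_1/4$. If $|\kappa(k)|\ge\delta_1|k|_*$, we conclude by A1 and \eqref{adm1}. This is always the case when $k_{\cO_n}=0$, since then $|\kappa(k)|\ge1$. Otherwise A2 provides $y$, and A0 and \eqref{adm1} give
\[
\Big|\sum_{\beta\in\cO_n}y_\beta\,\partial_{\xi_\beta}\om\cdot k\Big|\ge(\gamma_0-\delta_1/\gamma_0-\delta_0)|k|_*\ge\frac{\gamma_0}2|k|_* .
\]
Since $\|y\|_{\ell^1}\le\sqrt n$, one of these derivatives is large. For the last sentence of (a), a charge with $(\kappa(k),k_{\cO_n})=0$ and $\|k\|_{\ell^1}\le3$ is the charge of some $z_{i,\iota}\bar z_{j,\iota}$. It vanishes if its momentum does.

(b) Here $\|k\|_{\ell^1}\le6$, so $|\om\cdot k|\le6\delta_0\le1/2$. Let $i$ be the site of $\alpha_{n+1}$ and $n_j=k_{j,+}+k_{j,-}$. Then
\[
\sum_jn_j=\sum_j(j-i)n_j=0,\qquad\sum_{j\ne i}|n_j|\le3,\qquad\lambda\cdot k=\sum_j(j-i)^2n_j .
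\]
Suppose that some $n_j$ is not zero. Either the $n_j$ with $j\ne i$ have one sign, or $\lambda\cdot k=\pm(x^2+x'^2-(x+x')^2)$ with $xx'\ne0$. In both cases $\lambda\cdot k\neq0$, so $|\Delta_k|\ge1/2$.

If all the $n_j$ vanish, then $\pm k$ is the charge of $z_{i,+}\bar z_{i,-}\bar z_{j,+}z_{j,-}$ for some $j\ne i$. Then $|\Delta_k|=|\varpi_i-\varpi_j|\ge\gamma'\min_{j\ne i}|t(i)-t(j)|>0$.
\end{proof}

\subsection{Adding one mode}

\begin{proposition}\label{open}
Let $H_n$ be $\delta$-admissible, let $\delta<\delta'\le\delta_0$, and put $\alpha=\alpha_{n+1}$. There is a compact set $\Pi'\subset\Pi_n$, with $\meas(\Pi_n\setminus\Pi')$ as small as we wish, such that the following holds for all small $\eps>0$.

There is a compact set $\Pi_{n+1}\subset\Pi'\times[\eps^2,2\eps^2]$ whose complement in this product has measure $O(\eps^3)$. For $\xi\in\Pi_{n+1}$ there is a symplectic embedding $\Phi$ of a neighborhood of $\T^{5+n}\times\{0\}$, continuous in $\xi$, such that $H_{n+1}=H_n\circ\Phi$ is $\delta'$-admissible.

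On $\T^{5+n}\times\{0\}$, the map $\Phi$ is $O(\eps^2)$-close in $C^1$ to
\[
(\theta,\theta_\alpha)\mapsto\big(\theta,\ z_\alpha=\sqrt{\xi_\alpha}\,e^{-i\theta_\alpha},\ \text{other variables }0\big),
\]
and its derivative in the remaining variables $z$ is $O(\eps)$-close to the inclusion. The implicit constants depend on $H_n$ and $\Pi'$, but not on $\eps$.
\end{proposition}

\begin{proof}
\emph{Step 1: normal form.} Place $z_\alpha,\bar z_\alpha$ in the heads. Call an atom \emph{low} if its degree is at most $M$ and its degree in the variables other than $z_\alpha,\bar z_\alpha$ is at most three. The pair $(\kappa(k),k_{\cO_n})$ is the same for all the monomials of an atom. So Lemmas \ref{nonres}, \ref{measure} and \ref{div} give a set $\Pi'$ on which we can divide all low atoms of nonzero charge by $\Delta_k$, with a loss in $\sigma$.

We remove these atoms by Lie transforms, successively in the degrees $4,\dots,M$. Each time we decrease $\sigma$ and $\mu$ so that the Lie series converges. The result is
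\[
N_\om+Z+Q'+P .
\]
Here $Z$ is low, of charge zero and of order four; $Q'$ has order four in the variables other than $z_\alpha,\bar z_\alpha$; and $P$ has order $M+1$. The terms of degree four and charge zero have not changed. Nothing so far depends on $\eps$.

\emph{Step 2: polar coordinates.} Put $z_\alpha=\sqrt{\xi_\alpha+r_\alpha}\,e^{-i\theta_\alpha}$ with $\xi_\alpha\in[\eps^2,2\eps^2]$, and take $\eps^2$ as the new radius. After a cutoff in $\xi_\alpha$, the coefficient of $r_\alpha^l$ in $(\xi_\alpha+r_\alpha)^{d/2}$ has norm at most $C^{1+d+l}\eps^{d-2l-2\ell}$. The new norm of any $F$ is thus at most $C\eps^{-2\ell}$ times its old norm at radius $C\eps$. The Hamiltonian becomes $N_{\om''}+Q''+P$, with $Q''$ of order four and
\[
\|Q''\|_{\sigma,\eps^2}=O(\eps^{-2\ell}),\qquad\|P\|_{\sigma,\eps^2}=O(\eps^{M+1-2\ell}).
\]
The function $Z$ is a polynomial in $|z_\alpha|^2$, affine in the other actions. Hence $\om''$ is a polynomial in $\xi_\alpha$ whose coefficients are fixed frequency vectors, and
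\[
\om''_\beta=\om_\beta+\xi_\alpha T_{\alpha\beta}+O(\xi_\alpha^2)\qquad(\beta\in\cI).
\]
The part of $Z+Q'$ that is invariant under rotations of $z_\alpha$ is a convergent power series in $|z_\alpha|^2$. By Lemma \ref{twist}, the twist of $Q''$ is therefore a convergent series in $\xi_\alpha$ of bounded forms for $|\cdot|_*$, with constant term $T$. It follows that $N_{\om''}+Q''$ satisfies \eqref{adm1} with $\delta+O(\eps^2)$, and \eqref{adm2} with $\gamma'-O(\eps^2)$.

\emph{Step 3: KAM.} By Lemma \ref{nonres}(a), Theorem \ref{KAM} applies with constants independent of $\eps$. Take $\Gamma=\eps^{-6\ell^2}$. The choice of $M$ gives $\Theta=O(\eps^{10})$, and the excluded measure is $O(\eps^3)$. The frequencies change by $O(\eps^{10})$ and, by Lemma \ref{twist}, the twist changes by $O(\eps^2)$. So $H_{n+1}$ is $\delta'$-admissible.

The map of Step 1 has generating functions of order four, so it is $\mathrm{id}+O(\eps^2)$ on $\cV(\sigma,C\eps)$. The map of Step 3 is $\mathrm{id}+O(\eps^{10})$. The assertions on $\Phi$ follow from Cauchy's estimates.
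\end{proof}

\section{Birkhoff normal form}

Fix $m\in A\cap B$ and put $\cS=\{p,q,m\}$. Let $L_u=\sum|a_j|^2$, $L_v=\sum|b_j|^2$ and $S_j=a_j\bar b_j$. The divisor of a monomial $\fm=a_ib_k\bar a_j\bar b_l$ of $P_4$ is
\[
\Delta(\fm)=i^2+k^2-j^2-l^2=2(i-j)(j-k).
\]
So the resonant part of $P_4$, computed in \cite{GV}, can be written as
\begin{equation}\label{Z4}
Z_4=L_uL_v+\Big|\sum_jS_j\Big|^2-\sum_j|S_j|^2 .
\end{equation}
Write $P_4=Z_4+P_4'+Y_4$. Here $P_4'$ collects the nonresonant monomials with at least one index in $\cS$, and $Y_4$ the other nonresonant ones. Let $\chi_4$ be the sum of $i\fm/\Delta(\fm)$ over the monomials of $P_4'$, so that $\{P_2,\chi_4\}=-P_4'$.

In this section we use the class of Section \ref{setting} without $\theta,r,h,\xi$. The modes $a_j,b_j$ have momentum $j$ and frequency $j^2$, and the six modes with $j\in\cS$ are placed in the heads. We replace $(a,b)$ by $\sqrt\nu(a,b)$ and take $\nu t$ as the new time. The Hamiltonian becomes $H^\nu=\nu^{-2}H(\sqrt\nu\,\cdot)$.

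\begin{proposition}\label{BNF}
Fix any radius $\mu$. For $\nu$ small,
\[
H^\nu\circ\Phi_{\nu\chi_4}=\nu^{-1}P_2+Z_4+Y_4+\nu H_6+\nu^{3/2}R_\nu,
\]
where $Z_4,Y_4,H_6,R_\nu$ have norms bounded uniformly in $\nu$. If $R_6$ is the sextic part of $R$, then
\begin{equation}\label{H6}
H_6=R_6+\{Z_4+Y_4,\chi_4\}+\tfrac12\{P_4',\chi_4\}.
\end{equation}
\end{proposition}

\begin{proof}
The integral of a monomial in $u,\bar u,v,\bar v$ is an atom with symbol $1$. Hence $P_4$ has finite norm, and so does $R$ at a small radius. The same holds for $Z_4$, by \eqref{Z4} and \eqref{elem}, and for $Y_4$, which is the part of $P_4-Z_4$ with four legs.

The atoms of $P_4'$ have at most three legs. On the integers, $\mathbf 1_{\Delta\ne0}/\Delta$ is a smooth function of $(\Delta+\frac12)^{-1}$. So $\chi_4$ has finite norm, by the first part of Lemma \ref{div}. It remains to expand the Lie series and use \eqref{lie}.
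\end{proof}

\section{Application to the coupled NLS system}

\subsection{A family of relative equilibria}
Let $\cU$ be the convex set of the $\zeta=(\rho_1,\rho_2,X,\Omega)$ with
\[
\rho\in(\tfrac12,3)^2,\qquad X<0,\qquad|X|+|\Omega|<\eta_1,
\]
where $\eta_1$ is a small absolute constant. Define
\begin{gather*}
d_p=\rho_1,\qquad d_q=-\rho_2,\qquad x_k=\frac{Xd_k}{d_k-\Omega}\quad(k=p,q),\\
x_m=X-x_p-x_q,\qquad F_k=X-x_k\quad(k\in\cS),\qquad d_m=-\Omega x_m/F_m .
\end{gather*}
Then $\Omega x_k=-d_kF_k$ for all $k\in\cS$. These functions extend analytically to $X=0$. We have $x_m\sim-X>0$ and $d_m\sim\Omega/2$ as $\Omega\to0$.

Let $\psi_k=(a^0_k,b_k^0)\in\R^2$ be defined by
\[
a_k^0b_k^0=x_k,\qquad(a^0_k)^2-(b_k^0)^2=d_k,\qquad a_p^0,\ b_q^0,\ a_m^0,\ b_m^0>0 .
\]
The relation $\Omega x_k=-d_kF_k$ says that
\[
\mathsf A(F_k)\psi_k=w_k\psi_k,\qquad\mathsf A(F)=\begin{pmatrix}-\Omega/2&F\\F&\Omega/2\end{pmatrix},
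\]
for some $w_k$, real analytic on $\cU$. With $n_k=|a_k|^2+|b_k|^2$, we have at this point
\begin{equation}\label{wk}
w_k^2=\Omega^2/4+F_k^2,\qquad\Omega n_k=-2d_kw_k .
\end{equation}
The equations of $Z_4$ are
\begin{equation}\label{eqZ}
i\dot a_k=L_va_k+\Big(\sum_{l\ne k}S_l\Big)b_k,\qquad i\dot b_k=L_ub_k+\Big(\sum_{l\ne k}\bar S_l\Big)a_k .
\end{equation}
They have the following solution, supported in $\cS$:
\begin{equation}\label{releq}
a_k=a_k^0e^{-i(w_k+\Omega/2+L_v)t},\qquad b_k=b_k^0e^{-i(w_k-\Omega/2+L_u)t}.
\end{equation}

\subsection{Set up of the coordinates}\label{coord}
We introduce angles $\theta_1,\dots,\theta_4$ by
\begin{align*}
a_m&=|a_m|e^{-i\theta_1},&b_m&=|b_m|e^{-i\theta_2},\\
a_p&=|a_p|e^{-i(\theta_1+\theta_3)},&b_p&=\tilde b_pe^{-i(\theta_2+\theta_3)},\\
a_q&=\tilde a_qe^{-i(\theta_1+\theta_4)},&b_q&=|b_q|e^{-i(\theta_2+\theta_4)},\\
a_k&=\tilde a_ke^{-i\theta_1},&b_k&=\tilde b_ke^{-i\theta_2}\qquad(k\notin\cS).
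\end{align*}
Computing the Liouville form shows that these angles, the actions $(L_u,L_v,n_p,n_q)$ and the variables with a tilde are canonical. Let $r$ be the deviation of the four actions from their values on \eqref{releq}. Let $h\in\R^4$ be the deviation of $(\tilde b_p,\tilde a_q)$.

Put $w_\infty=\sqrt{\Omega^2/4+X^2}$, and define $\vartheta\in(0,\pi/2)$ by $\cos2\vartheta=\Omega/2w_\infty$ and $\sin2\vartheta=-X/w_\infty$. For $j\in\cJ:=\Z\setminus\{0,p-m,q-m\}$, write
\[
(\tilde a_{m+j},\tilde b_{m+j})=z_{j,+}(\cos\vartheta,\sin\vartheta)+z_{j,-}(-\sin\vartheta,\cos\vartheta).
\]
These two vectors are eigenvectors of $\mathsf A(X)$, with eigenvalues $-w_\infty$ and $w_\infty$. Up to constants, $P_2=\lambda\cdot I$ and the momentum is $\pi\cdot I$, where the first four entries of $\pi$ and $\lambda$ are
\[
(m,m,p-m,q-m)\qquad\text{and}\qquad(m^2,m^2,p^2-m^2,q^2-m^2).
\]

Let $\tilde S_k=e^{i(\theta_1-\theta_2)}S_k$ and $V=\sum_{k\ne p,q}\tilde S_k$. Then
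\begin{equation}\label{G}
\begin{gathered}
Z_4=L_uL_v+G-\sum_{k\notin\cS}|\tilde S_k|^2,\\
G=2\Re\big[(\tilde S_p+V)\overline{(\tilde S_q+V)}\big]-|V|^2-\tilde S_m^2 .
\end{gathered}
\end{equation}
The function $G$ is analytic in $r$, $h$ and the four quadratic forms
\[
M_\pm=\sum_j|z_{j,\pm}|^2,\qquad\Sigma=\sum_jz_{j,+}\bar z_{j,-},\qquad\bar\Sigma .
\]
Neither $Z_4$ nor $Y_4$ depends on $\theta$. By \eqref{eqZ} and \eqref{releq}, $Z_4$ has no term of degree one, and its part of degree two is
\[
\sum_{i\le4}W_ir_i+\tfrac12\langle Kh,h\rangle+W_7M_++W_8M_- .
\]
Here $K$ is a real symmetric matrix and
\begin{equation}\label{W}
\begin{gathered}
W_1=w_m+\Omega/2+L_v,\qquad W_2=w_m-\Omega/2+L_u,\\
W_3=w_p-w_m,\quad W_4=w_q-w_m,\quad W_7=-w_\infty-w_m,\quad W_8=w_\infty-w_m .
\end{gathered}
\end{equation}

\subsection{Study of the hyperbolic modes}
Let $\pm\mu_1,\pm\mu_2$ be the eigenvalues of the linear vector field of $\frac12\langle Kh,h\rangle$.

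\begin{lemma}\label{hyp}
On $\cU$, the numbers $\mu_1,\mu_2$ can be chosen close to $\sqrt{\rho_1\rho_2}$, with an error that tends to zero with $(X,\Omega)$. If $\Omega\ne0$ and $|X|$ is small depending on $\Omega$, they are not real. If $\Omega=0$, their squares are $\rho_1\rho_2$ and $\rho_1\rho_2-16X^2$.
\end{lemma}

\begin{proof}
Restrict to the sites of $\cS$ and subtract $L_uL_v+\frac\Omega2(L_u-L_v)$ from $Z_4$. This does not change $K$. The variables $S_k$ and $d_k=|a_k|^2-|b_k|^2$ then satisfy the closed system
\[
i\dot S_k=-d_k\sum_{l\ne k}S_l-\Omega S_k,\qquad\dot d_k=4\Im\Big(\bar S_k\sum_{l\ne k}S_l\Big),
\]
for which $(x_k,d_k)_{k\in\cS}$ is an equilibrium. The map to these nine real variables is a submersion. So the nonzero eigenvalues at this equilibrium are among $\pm\mu_1,\pm\mu_2$, with multiplicity. The linearized system extends continuously to $X=0$.

At $X=0$ the variations of the $d_k$ are constant, and those of the $S_k$ solve $i\dot S=(\mathsf M-\Omega)S$. Here $\mathsf M_{kl}=-d_k$ for $k\neq l$, and $\mathsf M_{kk}=0$. This real matrix has trace zero and the eigenvalue $\Omega$, with eigenvector $(x_k/X)_k$. For $\Omega=0$ its other eigenvalues are $\pm i\sqrt{\rho_1\rho_2}$. For small $\Omega$ they are thus $-\Omega/2\pm i(\sqrt{\rho_1\rho_2}+o(1))$. The first two assertions follow by continuity.

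At $\Omega=0$ we have $x_p=x_q=-x_m=X$ and $d_m=0$. The variations $f_k$ of $\Im S_k$ satisfy
\[
\ddot f_p=\rho_1\rho_2(f_p+f_m),\quad\ddot f_q=\rho_1\rho_2(f_q+f_m),\quad\ddot f_m=-8X^2(f_p+f_q+2f_m).
\]
The combinations $f_p-f_q$ and $f_p+f_q+2f_m$ give the last assertion.
\end{proof}

We now fix $0<X_0\ll\Omega_0\ll\eta$ and the box
\[
\cD=[1,2]^2\times[-2X_0,-X_0]\times[\Omega_0,2\Omega_0]\subset\cU .
\]
Near $\cD$ the eigenvalues are simple. They have the form $\pm i\Lambda,\pm i\bar\Lambda$, with $\Lambda$ analytic and $\Im\Lambda>4/5$. We replace $h$ by canonical eigencoordinates $h_5,h_5^*,h_6,h_6^*$, analytic in $\zeta$ and subject to the reality condition of Section \ref{setting}, in which
\[
\tfrac12\langle Kh,h\rangle=\Lambda h_5h_5^*+\bar\Lambda h_6h_6^* .
\]
Set $W_5=\Lambda$ and $W_6=\bar\Lambda$, and define $\om^0$ by $\om^0\cdot k=W\cdot\kappa(k)$.

\subsection{Structure of the Hamiltonian}\label{struct}
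Each of the six variables $a_k,b_k$ with $k\in\cS$ is an exponential in $\theta$ times a convergent series in $r,h,M_\pm,\Sigma,\bar\Sigma$. Shifting the indices by $m$ adds $O(d)$ to the length of an atom of degree $d$. By Lemma \ref{alg}, the change of coordinates therefore sends such an atom to a Hamiltonian of norm at most $C^de^{\sigma L}|f|$, at a small fixed radius. As the radius in Proposition \ref{BNF} is arbitrary, all its bounds remain valid in the new coordinates, with $\cO=\emptyset$.

The cubic terms of $Z_4$ are polynomials in $r,h,M_\pm,\Sigma,\bar\Sigma$, odd in $h$. Their divisors have $\lambda\cdot k=0$, and an imaginary part that is an odd multiple of $\Im\Lambda$. We remove them by the flow of a cubic polynomial $\chi_3$ of the same kind. It does not depend on $\nu$ or $\theta$, and it commutes with $P_2$. After decreasing $\sigma$ and $\mu$, we arrive at
\begin{equation}\label{start}
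N_{\om^0}+Q^0+\nu\widetilde H_6+O(\nu^{3/2}).
\end{equation}
Here $\widetilde H_6$ is $H_6$ in the final coordinates, and $Q^0$ has order four and is independent of $\nu$ and $\theta$.

The forms $M_\pm,\Sigma,\bar\Sigma$ span a Lie algebra. So the quartic part of $Q^0$ is $Y_4-\sum_{k\notin\cS}|\tilde S_k|^2$ plus a polynomial in $r,h,M_\pm,\Sigma,\bar\Sigma$. Let $\varkappa$ be the coefficient of $\Sigma\bar\Sigma$ in this polynomial. We have
\[
\tilde S_{m+j}=\tfrac12\sin2\vartheta\,(I_{j,+}-I_{j,-})+\cos^2\vartheta\,z_{j,+}\bar z_{j,-}-\sin^2\vartheta\,\bar z_{j,+}z_{j,-}.
\]
The part of $\Sigma\bar\Sigma$ of charge zero is $\sum_jI_{j,+}I_{j,-}$, and $Y_4$ has no such part. The twist of $Q^0$ is therefore
\begin{equation}\label{T0}
\begin{gathered}
T^0(y,k)=\mathsf B(\kappa(y),\kappa(k))+\langle y,Dk\rangle,\\
D_{++}=D_{--}=-\tfrac12\sin^22\vartheta,\qquad D_{+-}=\varkappa-\cos^22\vartheta,
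\end{gathered}
\end{equation}
for some bilinear form $\mathsf B$ on $\R^8$. This gives Hypothesis A0.

The modes to be opened are the $(j,\iota)\in\cL$ with $(m+j,\iota)\in\cA$. The next statement is proved in Appendix \ref{app}.

\begin{proposition}\label{verif}
There are an enumeration $(\alpha_n)$ of these modes, an integer $\ell$, a constant $\gamma_0>0$ and a compact set $\cD_0\subset\cD$, of relative measure at least $1-\eta/4$, on which A0, A1 and A2 hold. Moreover, with $\hat\om=\hat\om(\widetilde H_6)$, we have on $\cD_0$
\begin{equation}\label{split}
|(\hat\om_{i,+}-\hat\om_{i,-})-(\hat\om_{j,+}-\hat\om_{j,-})|\ge\gamma_0|t(i)-t(j)|\qquad(i,j\in\cJ).
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{main}}
We keep the rescaled amplitude and time.

\smallskip\noindent\emph{The first torus.}
The Hamiltonian $N_{\om^0}+Q^0$ satisfies \eqref{adm1} with $\delta=0$. By Lemma \ref{nonres}(a), we can apply Theorem \ref{KAM} to \eqref{start}, with a large $\Gamma$ independent of $\nu$. For small $\nu$ we obtain $H_0=N_\om+Q$ on a set $\Pi_0\subset\cD_0$ of relative measure at least $1-\eta/2$ in $\cD$, with
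\[
\om=\om^0+\nu\hat\om(\widetilde H_6)+O(\nu^{3/2}),\qquad Q=Q^0+O(\nu).
\]
By Lemma \ref{twist} and \eqref{split}, $H_0$ is $O(\nu)$-admissible, with $\gamma'=\nu\gamma_0/2$.

Let $\Psi_0$ be the composition of all the changes of variables so far, and $U_0$ its restriction to $\T^4\times\{0\}$. The angles of the theorem are
\begin{gather*}
\varphi_{m,+}=\theta_1,\qquad\varphi_{m,-}=\theta_2,\qquad\varphi_{p,+}=\theta_1+\theta_3,\qquad\varphi_{q,-}=\theta_2+\theta_4,\\
\varphi_{m+j,+}=\theta_1+\theta_{j,+},\qquad\varphi_{m+j,-}=\theta_2+\theta_{j,-}.
\end{gather*}
In \eqref{lin} we take $\xi_{m,+}=(a_m^0)^2\asymp\Omega_0$ and $\xi_{m,-}=(b_m^0)^2\asymp X_0^2/\Omega_0$. The mode $(m+j,\iota)$ will receive the parameter of the open mode $(j,\iota)$.

On $\T^4\times\{0\}$, the map $\Phi_{\chi_3}$ and its derivative in $z$ are those of the identity. So $U_0$ differs from the four mode linear torus by $O(X_0)+O(\nu)$ in $C^1$, and the relative errors in (ii) are $O(\sqrt{\Omega_0})+O(\nu)$. In the same way, the derivative of $\Psi_0$ in $z$ on this torus is
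\begin{equation}\label{Dz}
z\mapsto\sum_j\big(z_{j,+}e^{-i\theta_1}\be_{m+j,+}+z_{j,-}e^{-i\theta_2}\be_{m+j,-}\big),
\end{equation}
up to $O(X_0/\Omega_0)+O(\nu)$ in operator norm. All these errors are much smaller than $\eta$. From now on $\nu$ is fixed.

\smallskip\noindent\emph{Iteration.}
We apply Proposition \ref{open} repeatedly, with sizes $\eps_1,\eps_2,\dots$. We let the admissibility constants increase, keeping them below $\delta_0$ and much smaller than $\eta$. This gives Hamiltonians $H_n$, sets $\Pi_n$, embeddings $\Psi_{n+1}=\Psi_n\circ\Phi$ and invariant tori $U_n=\Psi_n|_{\T^{4+n}\times\{0\}}$.

After step $n$ we also discard a small set of parameters, so that the frequencies of $U_n$ satisfy no integer relation of size at most $n$ on the compact set $\Pi_n$. This is possible by Lemma \ref{nonres}(a) and \eqref{sub}. If $\cA$ is finite, we exclude all integer relations at the last step, and stop.

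We arrange that the relative measure lost at step $n$ is at most $2^{-n-2}\eta$. Then $\Pi_n$ has relative measure at least $1-\eta$ in $\cD\times\prod_{i\le n}[\eps_i^2,2\eps_i^2]$. The projections of the $\Pi_n$ to the $\rho$-plane form a decreasing sequence of compact sets of measure at least $1-\eta$. Let $\mathcal C_\nu$ be their intersection. By compactness, each $\rho\in\mathcal C_\nu$ extends to a sequence of parameters whose truncations belong to all the $\Pi_n$.

The difference $U_{n+1}-U_n$ is $O(\eps_{n+1})$ in $C^1$. The changes in the frequencies, and in the derivative of $\Psi_n$ in $z$ on the torus, are also $O(\eps_{n+1})$. We can thus make the sum of all the changes after step $n$ smaller than any positive number chosen at step $n$. Hence $U_n$ and each of its partial derivatives converge uniformly, to a map $U$ and its partial derivatives. The frequencies converge too, and the relations excluded at step $n$ do not appear in the limit.

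To make $U$ injective, let $\beta_n>0$ be the minimum of $\|U_n(\varphi)-U_n(\varphi')\|_s$ over $\Pi_n$ and over the pairs of points of $\T^{4+n}$ at distance at least $1/(n+1)$. It is enough to require $\|U-U_n\|_s\le\beta_n/3$ for all $n$.

Passing to the limit in Duhamel's formula shows that $U$ carries solutions. Their frequencies are as stated in (i), by \eqref{W} and \eqref{adm1}, since $L_u-\rho_1$, $L_v-\rho_2$ and the $w$'s are $O(\Omega_0)$. When a mode is opened, its estimate in (ii) holds with $\eta/2$, by \eqref{Dz} and the last part of Proposition \ref{open}. The later changes preserve it with $\eta$. The other assertions of (ii) hold if the $\eps_n$ are small.

\smallskip\noindent\emph{Instability.}
We use the Lyapunov--Perron method for $H_0=N_\om+Q$. Rescale $(r,h,z)$ by $(\mu^2,\mu,\mu)$. As $Q$ has order four, its vector field $Y$ is then $O(\mu^2)$ in $C^1$ on the set where $|r|,|h|,\|z\|_{s+3}\le1$. We fix a small $\mu$ before choosing the $\eps_n$. We then take the $\eps_n$ so small that $|r|,|h|,\|z\|_{s+3}\le1/10$ on $\Psi_0^{-1}U(\T^\cA)$.

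Let $\mathsf L$ be the linear part of the vector field of $N_\om$, and $\mathsf P$ the projection on the real plane of the variable $h_5$. For $t\ge0$ we have $\|e^{-t\mathsf L}\mathsf P\|\le e^{-3t/4}$ and $\|e^{t\mathsf L}(1-\mathsf P)\|\le1$. Let $w$ be a solution on the torus, written in these coordinates, and let $f_0=\mathsf Pf_0$ with $|f_0|\le1/4$. For $t\le0$ consider the equation
\[
f(t)=e^{t\mathsf L}f_0+\int_0^te^{(t-t')\mathsf L}\mathsf PF(t')\,dt'+\int_{-\infty}^te^{(t-t')\mathsf L}(1-\mathsf P)F(t')\,dt',
\]
where $F=Y(w+f)-Y(w)$. Its right hand side is a contraction of the ball $\sup_{t\le0}e^{-t/2}\|f(t)\|\le2|f_0|$. The fixed point gives a solution $w+f$ with $\mathsf Pf(0)=f_0$. For $|f_0|=1/4$ this solution has $|h_5|>1/10$ at time zero, so it is not on the torus.

The same contraction with $F=DY(w)f$ describes all the solutions of the linearized equation that are $O(e^{t/2})$ as $t\to-\infty$. They form a plane. Moving the origin of time to $t\ge0$ shows that they satisfy $\|f(0)\|\le2e^{-t/2}|\mathsf Pf(t)|$. Applying $\Psi_0$ and returning to the original time gives (iii). \qed

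\appendix
\section{Verification of the non resonance hypotheses}\label{app}

We prove Proposition \ref{verif}. We first obtain A1 on all of $\cD$, which fixes $\ell$ and hence $M$. We then prove A2 and \eqref{split} for almost every $\zeta$, with a constant that depends on $\zeta$. The set where they hold with a given $\gamma_0$ is closed, so it suffices to take $\gamma_0$ small.

\subsection{Verification of Hypothesis A1}
By analyticity and compactness, it is enough to show that $W\cdot\kappa$ is not constant near $\cD$ for any $\kappa\in\R^8\setminus\{0\}$. Suppose that it is constant. As $\Im\Lambda$ is not constant, $\kappa_5=\kappa_6$.

If $\kappa_5\ne0$, then $2\Re\Lambda$ is an affine combination of the functions \eqref{W}. So it extends to a real analytic function on $\cU$. Near $\cD$, and therefore on all of $\cU$, this function is a root of
\[
\big(x^2+(\mu_1+\mu_2)^2\big)\big(x^2+(\mu_1-\mu_2)^2\big),
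\]
a polynomial in $x$ whose coefficients are analytic on $\cU$. By Lemma \ref{hyp} this polynomial has no real root when $\Omega=0$. Hence $\kappa_5=\kappa_6=0$.

By \eqref{wk}, the six functions \eqref{W} span the same space as
\[
w_p,\quad w_q,\quad w_m,\quad w_\infty,\quad\Omega-\sum_{k\in\cS}d_k,\quad\sum_{k\in\cS}\frac{d_k}\Omega w_k .
\]
Use the birational coordinates $(F_p,F_q,F_m,\Omega)$, in which $2X=F_p+F_q+F_m$. The squares of $w_p,w_q,w_m,w_\infty$ are squarefree and pairwise coprime polynomials. So these four functions and $1$ are linearly independent over the rational functions. Since $d_p/\Omega$ and $\Omega-\sum d_k$ are not constant, we conclude that $\kappa=0$.

\subsection{Verification of Hypothesis A2}

\begin{lemma}\label{irr}
The ratio $D_{+-}/D_{++}$ is irrational for almost every $\zeta\in\cD$.
\end{lemma}

\begin{proof}
Use the real coordinates $h\in\R^4$, with Poisson matrix $J$. At $r=M_\pm=0$, write the quadratic part of $G$ in $(h,\Sigma,\bar\Sigma)$ as
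\[
\tfrac12\langle Kh,h\rangle+2\Re\big(\Sigma\langle l,h\rangle+\varkappa_1\Sigma^2\big)+\varkappa_0|\Sigma|^2,
\]
where $\langle\cdot,\cdot\rangle$ is bilinear. The term of $\chi_3$ that removes $\Sigma\langle l,h\rangle$ is $\Sigma\langle l',h\rangle$, with $(KJ-2iw_\infty)l'=-l$. Hence
\begin{equation}\label{kap}
\varkappa=\varkappa_0-\big\langle\bar l,(K-2iw_\infty J^{-1})^{-1}l\big\rangle .
\end{equation}
By Lemma \ref{hyp} the inverse exists on all of $\cU$. So $D_{+-}/D_{++}$ is analytic on $\cU$, and it suffices to show that it is not constant.

Let $(X,\Omega)=\eps(\hat X,\hat\Omega)$ with $\eps\to0$, so that $\vartheta$ is fixed. Rescale $h$ and $\Sigma$ by $\eps$ and $G$ by $\eps^2$. This leaves $K,l,\varkappa_0$ unchanged, and the rescaled $G$ converges near the origin with its derivatives. In the limit, $(\tilde S_p,\tilde S_q)$ is an invertible affine function of $h$, while $\tilde S_m$ and $V$ do not depend on $h$.

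Since $w_\infty\to0$, formula \eqref{kap} tends to the coefficient of $\Sigma\bar\Sigma$ in the critical value of $G$ with respect to $h$. By \eqref{G}, this critical value is $-|V|^2-\tilde S_m^2$. In the limit, with $e=\sin2\vartheta\,\Re\Sigma$,
\begin{gather*}
V-\tilde S_m=\cos2\vartheta\,\Re\Sigma+i\Im\Sigma,\\
\tilde S_m^2=\big((a_m^0)^2+e\big)\big((b_m^0)^2-e\big)=x_m^2-d_me-e^2,
\end{gather*}
and $d_m/x_m=\cot2\vartheta$. Thus $\tilde S_m=x_m-\frac12\cos2\vartheta\,\Re\Sigma+O(|\Sigma|^2)$, and the quadratic part of the critical value is
\[
2\sin^22\vartheta\,(\Re\Sigma)^2-(\Im\Sigma)^2 .
\]
So $\varkappa\to\sin^22\vartheta-\frac12$. By \eqref{T0}, $D_{+-}/D_{++}\to3/\sin^22\vartheta-4$, which depends on $\vartheta$.
\end{proof}

We now choose the enumeration. Call $(j,+)$ and $(j,-)$ \emph{partners}. If infinitely many pairs of partners are to be opened, we list partners consecutively and insert the other modes with density zero. Otherwise any order will do.

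Fix $\zeta$ such that $\varrho=D_{+-}/D_{++}$ is irrational. Let $D_n$ be the compression of $D$ to $\R^{\cO_n}$. Its blocks are $D$ or the scalar $D_{++}$, so $D_n^{-1}$ is bounded uniformly in $n$.

Call a sign $\iota$ \emph{frequent} if infinitely many $\alpha_n$ have this sign. For such a sign, let $E_\iota$ be the indicator vector of the modes of $\cO_n$ of sign $\iota$, normalized in $\ell^2$. Consider the matrix $(\langle E_\iota,D_n^{-1}E_{\iota'}\rangle)$ indexed by the frequent signs. As $n\to\infty$ it tends to $D^{-1}$ for the first kind of enumeration, and to $D_{++}^{-1}\mathrm{Id}$ for the second. So it has a bounded inverse for large $n$.

Let $k$ be as in A2. The restriction of $Dk$ to $\cO_n$ is $D_nk'$. Here $k'_\alpha=k_\alpha$ if the partner $\alpha'$ of $\alpha$ is open, and $k'_\alpha=k_\alpha+\varrho k_{\alpha'}$ if it is not. We have $\|k'-k_\cL\|_{\ell^1}\le C$. We also have $\|k'\|_{\ell^2}\ge1/C$, because $k_{\cO_n}\ne0$, the number $\varrho$ is irrational, and $|k_{\alpha'}|\le M+3$ for $\alpha'\notin\cO_n$. With constants independent of $n$, it follows that
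\[
\|k'\|_{\ell^2}\asymp|k|_*,\qquad\Big|\sum_jk'_{j,\pm}\Big|\le C\|k'\|_{\ell^2}.
\]
For large $n$, choose $c_\iota=O(\|k'\|_{\ell^2})$ so that
\[
y=D_n^{-1}\Big(k'-\sum_{\iota\ \rm frequent}c_\iota E_\iota\Big)
\]
is orthogonal to the $E_\iota$. A sign that is not frequent is carried by boundedly many open modes, so $|y|_*\le C\|k'\|_{\ell^2}$. Since $\langle E_\iota,k'\rangle=o(1)\|k'\|_{\ell^2}$ uniformly in $k$,
\[
\langle y,Dk\rangle=\|k'\|_{\ell^2}^2-\sum_\iota c_\iota\langle E_\iota,k'\rangle\ge\tfrac12\|k'\|^2_{\ell^2}
\]
for large $n$. For the finitely many other values of $n$ we take $y=D_n^{-1}k'$. Normalizing $y$ gives A2.

\subsection{Verification of \texorpdfstring{\eqref{split}}{the splitting condition}}
We need the coefficients of $|z_{j,\pm}|^2$ in the $\theta$-average of $\widetilde H_6$, up to terms independent of $j$. Averaging commutes with the flow of $\chi_3$. Since $0\notin\cJ$, the terms of degree one of the average of $H_6$ involve only $h$. So this flow contributes only terms independent of $j$. The same is true of $R_6$, and of the dependence of $|a_m|,|b_m|$ on $M_\pm$.

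In \eqref{H6}, the bracket $\{Z_4,\chi_4\}$ has no monomial that commutes with $P_2$. Each monomial of $\{Y_4,\chi_4\}$ has at least three indices outside $\cS$. So neither bracket contributes.

Up to a term independent of $j$, we thus have $\hat\om_{j,+}-\hat\om_{j,-}=f_j$, where $f_j$ comes from the monomials of $\frac12\{P_4',\chi_4\}$ with two indices equal to $m+j$ and four in $\cS$. This $f_j$ is a polynomial of bounded degree in $a_k^0,b_k^0,\cos\vartheta,\sin\vartheta$. For large $|j|$ its coefficients are bounded rational functions of $j$. The quotient
\[
f[i,j]=\frac{f_i-f_j}{t(i)-t(j)}
\]
therefore extends continuously to the countable compact set of the pairs $(i,j)$ in $(\cJ\cup\{\infty\})^2$ with $i\ne j$ or $i=j=\infty$. Each $f[i,j]$ is analytic on $\cU$ and continuous up to $X=0$, $\Omega\ne0$. It suffices to show that none of them vanishes identically. Indeed, for almost every $\zeta$ none of them then vanishes, and \eqref{split} follows by compactness.

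Put $A_i=|a_i|^2$ and $B_i=|b_i|^2$. A nonresonant monomial $\fm=a_ib_k\bar a_j\bar b_l$ is determined by its charge. So the part of $\frac12\{P_4',\chi_4\}$ that depends only on these actions is
\[
\sum_\fm\frac{(\partial_{A_j}+\partial_{B_l}-\partial_{A_i}-\partial_{B_k})|\fm|^2}{2\Delta(\fm)}=\sum_\fm\frac{A_iB_k(A_j+B_l)}{2(i-j)(j-k)},
\]
the sums being over the monomials of $P'_4$. Take three distinct sites $i,j,k$, one of them at least in $\cS$. The coefficient of $A_iA_jB_k$ is
\[
\frac1{2(i-j)}\Big(\frac1{j-k}-\frac1{i-k}\Big)=\frac1{2(i-k)(j-k)} .
\]
By symmetry this is also the coefficient of $B_iB_jA_k$.

Let $X\to0$ with $\Omega>0$. Then $\vartheta\to0$ and only $a_p,a_m,b_q$ remain excited. Their phases are independent, and $(A_p,A_m,B_q)$ ranges over an open set. With $n=m+j$ we get
\begin{equation}\label{fj}
2f_j=B_q\sum_{k\in\{p,m\}}\frac{A_k}{k-q}\Big(\frac1{n-q}+\frac1{n-k}\Big)-\frac{A_pA_m}{(n-p)(n-m)} .
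\end{equation}
The first term shows that $f[\infty,\infty]\not\equiv0$, and the last one that $f[j,\infty]\not\equiv0$ for finite $j$.

Suppose that $f[i,j]\equiv0$ for finite $i\ne j$. The last term of \eqref{fj} then forces $(m+i)+(m+j)=p+m$. Now let $X\to0$ with $\Omega<0$. This time $b_q,b_m,a_p$ remain excited, and the roles of $(u,p)$ and $(v,q)$ are exchanged. We obtain $(m+i)+(m+j)=q+m$, which contradicts $p\ne q$. This completes the proof of Proposition \ref{verif}.

\end{document}
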